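\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\vs}{\varsigma}

\begin{document}
\title[Stability thresholds and interior fingering]{Stability thresholds and interior fingering in a parabolic-hyperbolic tumor model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study, in three dimensions and without symmetry, the free boundary model of Li and Hu, in which the extracellular matrix moves with the tumor cells and controls their proliferation and mobility. We show that an eigenvalue problem decides the nonlinear stability of the stationary ball. We then prove, for non-radial perturbations, the conjecture of Li and Hu that the ball is stable for small proliferation rates and unstable for large ones. When the nutrient is quasi-steady and the matrix acts only through the mobility, we find an exact threshold in the surface tension, for every admissible proliferation rate and every decreasing mobility law. This threshold can be infinite: a steep mobility law produces a fingering instability inside the tumor which no surface tension can suppress. The threshold comes from a hidden order-preserving structure of the linearized system.
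\end{abstract}
\maketitle

\section{Introduction}

The cells of a solid tumor live in the extracellular matrix (ECM), a network of fibrous proteins. They carry this network along as they divide, and they remodel it with matrix degrading enzymes (MDE). Where the matrix is dense, cells divide more slowly and move less easily. Loss of spherical symmetry is commonly regarded as a first step toward invasion, so one would like to know whether the matrix helps a dormant tumor keep its symmetry or makes it lose it.

Free boundary models of tumor growth go back to \cite{Gr,BC}. For one species of cells and no matrix the theory is well developed: the stationary ball is stable if proliferation is weak compared with surface tension, and unstable if it is strong; see \cite{FR,FH1,FH2,FH3,CE}. Less is known when a second species is transported by the cell velocity. For proliferating and quiescent cells with constant mobility, local well-posedness is proved in \cite{CF} and radial stability in \cite{CCF,C08,C13}. Cui \cite{C14} proved linearized non-radial stability for large surface tension, under restrictions on the rates. Bifurcation for related models with ECM is studied in \cite{PX,ZX}. Li and Hu \cite{LH} introduced the model considered here. They proved global existence of radial solutions and existence and uniqueness of the radial stationary solution. They conjectured that this solution is stable when the proliferation rate is small and unstable when it is large.

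We treat the full nonlinear problem without symmetry. The variable mobility is the main difficulty, because it makes the velocity exactly as rough as the transported matrix. It is also the source of a new instability. In a dormant tumor the cells flow inward, so that mobile tissue displaces less mobile tissue, as in the experiment of Saffman and Taylor \cite{ST}.

Several ideas are borrowed. The treatment of the curvature term follows \cite{ES,PS}. The weighted damping estimate of Section 3.3 is modeled on those for viscous shocks \cite{Go,MZ}. For constant mobility, Cui \cite{C14} used positive semigroups and a substitution that removes the surface tension from the transport equation; Section 5 uses a version of this substitution.

\section{The model}

\subsection{Nutrient, matrix and enzymes}
In the tumor $\Omega(t)\subset\mathbb R^3$ the nutrient $\sigma$, the MDE $m$, the ECM $E$, the velocity $V$ and the pressure $p$ satisfy
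\begin{equation}\label{model}
\begin{gathered}
c\sigma_t=\Delta\sigma-\lambda\sigma,\qquad m_t=D\Delta m+\alpha-\beta m,\qquad E_t+\dv(EV)=-\gamma mE+\phi(E),\\
V=-M(E)\nabla p,\qquad \dv V=g(\sigma,E):=\mu\vartheta(E)(\sigma-\bar\sigma).
\end{gathered}
\end{equation}
Thus $E_t+V\cdot\nabla E=Q(\sigma,m,E):=-\gamma mE+\phi(E)-Eg(\sigma,E)$.

\subsection{Boundary conditions and assumptions}
On $\partial\Omega(t)$, with outer normal $\mathbf n$, mean curvature $\kappa$ and normal velocity $V_{\mathbf n}$,
\begin{equation}\label{bc}
\sigma=1,\qquad \partial_{\mathbf n}m=0,\qquad p=\eta\kappa,\qquad V_{\mathbf n}=V\cdot\mathbf n .
\end{equation}
In \cite{LH} the surface tension is $\eta=1$, and $\mu\vartheta(E)$, $M(E)$ are written $\mu(E)$, $\tilde\mu(E)$. We always assume:
\begin{itemize}
\item[(A1)] $c\ge0$, $0<\bar\sigma<1$, and the other constants are positive. The functions $\phi,\vartheta,M$ are smooth, positive and nonincreasing on $[0,\infty)$. Moreover $\inf\vartheta>0$, $\inf M>0$, and $E\vartheta'$, $EM'$ are bounded.
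\item[(A2)] $Q_E+\mu\vartheta(E)\bar\sigma<0$ for $0<\sigma\le1$, $m=\alpha/\beta$, $E>0$.
\end{itemize}
Condition (A2) is the structural condition of \cite{LH}. It holds if $\mu$ is small or $\gamma$ is large. By \cite[Section 4]{LH} there is a unique radial stationary solution, in a ball of radius $R$. It has $m_s=\alpha/\beta$, $V_s=u(r)x/r$ and
\[
\sigma_s=\frac{R\sinh\sqrt\lambda r}{r\sinh\sqrt\lambda R},\qquad uE_s'=Q(\sigma_s,m_s,E_s),\qquad u'+\frac{2u}{r}=g_s:=g(\sigma_s,E_s),\qquad u(0)=u(R)=0 .
\]
Moreover $u<0$ on $(0,R)$, $0<E_s\in C^1[0,R]$, $E_s'(0)=0$, and $E_s'<0$ on $(0,R]$. These profiles do not depend on $c$, $M$ or $\eta$.

\subsection{Main results}
Let $U(t)$ be the deviation of a solution from the stationary solution centered at a moving point $X(t)$. We measure it in a norm $\|U\|$ defined in Section 3.1. For a fixed large $q$, this is the $W^{5-4/q,q}$ norm for the boundary, the $W^{2,q}$ norm for $E$, and the $W^{2-2/q,q}$ norm for $\sigma$ and $m$.

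\begin{defn}
The stationary solution is \emph{stable} if there are $C,\delta>0$ such that all sufficiently small initial perturbations satisfying the boundary conditions for $\sigma,m$ give unique global solutions, with
\[\|U(t)\|+|X'(t)|\le Ce^{-\delta t}\|U(0)\|.\]
It is \emph{unstable} if there are $\varepsilon>0$ and arbitrarily small initial perturbations for which, at some time, $(1,\sigma,E)\mathbf 1_{\Omega(t)}$ has $L^1(\mathbb R^3)$ distance at least $\varepsilon$ from every translate of $(1,\sigma_s,E_s)\mathbf 1_{\{r<R\}}$.
\end{defn}

\begin{thm}\label{A}
The stationary solution is stable if problem \eqref{EP} below has no eigenvalue with $\re z\ge0$. It is unstable if \eqref{EP} has an eigenvalue with $\re z>0$.
\end{thm}

With $\eta=1$, the next theorem is the conjecture of Li and Hu for general perturbations.

\begin{thm}\label{B}
(i) There are $\mu_0,C>0$, independent of $\eta$, with the following property. For each $\mu<\mu_0$ there is $\eta_*\in[\mu/C,C\mu]$ such that the stationary solution is stable for $\eta>\eta_*$ and unstable for $\eta<\eta_*$.

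(ii) There is $C_1$, depending only on $\lambda,\bar\sigma,\vartheta,M$, such that the stationary solution is unstable whenever $\mu>C_1\eta$.
\end{thm}

The last theorem has no smallness assumption.

\begin{thm}\label{C}
Let $c=0$ and $\vartheta\equiv1$. For all $\mu$ and $M$ satisfying (A1)--(A2), there is $\eta_*\in(0,\infty]$ such that the stationary solution is stable for $\eta>\eta_*$ and unstable for $\eta<\eta_*$. Moreover:

(i) $\eta_*<\infty$ if and only if the spectral radii $\mathfrak F_\ell$, $\ell\ge2$, of the positive operators of Section 5.1 are all less than $1$. This holds if $\sqrt\lambda R\,E_s(0)\sup|M'/M|<2$.

(ii) For every open interval $\mathcal I$ in the range of $E_s$ there is $K$ such that $\eta_*=\infty$ whenever $-M'/M\ge K$ on $\mathcal I$. The stationary solution is then unstable for every surface tension.
\end{thm}

Sections 3, 4 and 5 prove these three theorems in turn, and Section 6 discusses them. Two lemmas are proved in the appendices. From now on we dilate space so that $R=1$. This replaces $(c,\lambda,D,M,\eta)$ by $(cR^2,\lambda R^2,D/R^2,M/R^2,\eta/R)$. We write $B$ for the unit ball and $S=\partial B$.

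\section{Time dependent solution}

\subsection{Reformulation of the problem}
In linearized formulas, $Q_E$, $g_E$, $M$, $\vartheta$, etc.\ are evaluated at the stationary solution, and $b=M'(E_s)/M(E_s)$. Put $a_0=-u'(0)>0$ and $a_1=u'(1)=g_s(1)>0$. By (A2), $Q_E<0$ and $Q_E(0)+3a_0<0$. Fix $q>3$ with $Q_E(1)+a_1/q<0$. The following lemma is proved in Appendix 1.

\begin{lem}\label{profile}
$E_s$ is smooth in $\overline B\setminus\{0\}$, $|\nabla^jE_s|\le Cr^{2-j}$ for $j=1,2,3$, and $V_s\in W^{2,\infty}(B)$. The function $\psi=-E_s'/E_s$ satisfies $\psi\le\sqrt\lambda$ and
\begin{equation}\label{psi}
u\psi'+|u|\psi^2+(u'-Q_E)\psi=\mu\vartheta\sigma_s',\qquad u'-Q_E>\mu\vartheta\sigma_s+2|u|/r .
\end{equation}
\end{lem}

Write $W^j=W^{j,q}(B)$ and $\Gamma^a=B^{a-1/q}_{q,q}(S)$, so that $\Gamma^j$ is the trace space of $W^j$. If $w(0)=0$, Hardy's inequality gives
\begin{equation}\label{hardy}
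\|w\cdot\nabla E_s\|_{W^j}\le C\|w\|_{W^j}\ \ (j=1,2),\qquad \|\nabla^2(w\cdot\nabla E_s)-\nabla^2w\cdot\nabla E_s\|_q\le C\|w\|_{W^1}.
\end{equation}

We follow the cell that starts at the origin: $X'=V(X,t)$, $X(0)=0$. Write $\Omega(t)=X(t)+\{r<1+h(x/r,t)\}$. Let $\xi=\xi[h]=\zeta(r)\tilde h(x)x$, where $\tilde h$ is the harmonic extension of $h$ and $\zeta$ is a cutoff equal to $0$ near $r=0$ and to $1$ near $r=1$. A hat denotes composition with the map $x\mapsto X+x+\xi$ from $B$ onto $\Omega(t)$. The unknown is
\[
U=(h,\vs,n,e),\qquad \hat\sigma=\sigma_s+\vs,\quad \hat m=m_s+n,\quad \hat E=E_s+e,\qquad \vs|_S=0 .
\]
Let $A=(I+D\xi)^{-1}$ and $\nabla_h=A^T\nabla$, and define $\dv_h,\Delta_h$ accordingly. The velocity is determined by
\[\hat V=-M(\hat E)\nabla_h\hat p,\qquad \dv_h\hat V=g(\hat\sigma,\hat E),\qquad \hat p|_S=\eta\kappa[h].\]
Set
\[
H=\frac{x\cdot A(\hat V-\hat V(0))}{x\cdot Ax}\Big|_S,\qquad Z=A\big(\hat V(0)+\xi[H]\big),\qquad W=A\hat V-Z .
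\]
Then $W(0)=0$, $W\cdot x=0$ on $S$, and \eqref{model}--\eqref{bc} become
\begin{equation}\label{NL}
\begin{aligned}
&h_t=H,\qquad c(\vs_t-Z\cdot\nabla\hat\sigma)=\Delta_h\hat\sigma-\lambda\hat\sigma,\\
&n_t-Z\cdot\nabla n=D\Delta_hn-\beta n,\qquad x\cdot AA^T\nabla n|_S=0,\\
&e_t+W\cdot\nabla e=Q(\hat\sigma,\hat m,\hat E)-W\cdot\nabla E_s .
\end{aligned}
\end{equation}
If $c=0$, then $\vs\in W^2$ is a smooth function of $h\in\Gamma^3$. In that case we eliminate $\vs$ and delete it from the list of unknowns below.

For $j=1,2$ we use the norms $|U|_j\le C\|U\|_j\le C[U]_j$ given by
\begin{align*}
|U|_j&=\|h\|_{\Gamma^{j+2}}+\|(\vs,n)\|_{W^1}+\|e\|_{W^j},\\
\|U\|_j&=\|h\|_{\Gamma^{j+3-3/q}}+\|(\vs,n)\|_{B^{2-2/q}_{q,q}}+\|e\|_{W^j},\\
[U]_j&=\|h\|_{\Gamma^{j+3}}+\|(\vs,n)\|_{W^2}+\|e\|_{W^j}.
\end{align*}
The state space $\mathcal X$ has the norm $\|U\|=\|U\|_2$. We also put $\mathcal Z=\|h\|_{\Gamma^4}+\|(\vs,n,e)\|_{W^1}\le C\|U\|$.

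The linear parts $\pi,v,H_1,w$ of $\hat p,\hat V,H,W$ at $U=0$ satisfy
\begin{equation}\label{lin}
\begin{gathered}
v=-M\nabla\pi+beV_s-(D\xi)^TV_s,\qquad \dv v=g_\sigma\vs+g_Ee+\operatorname{tr}(DV_s\,D\xi),\\
\pi|_S=-\tfrac\eta2(\Delta_S+2)h,\qquad H_1=x\cdot(v-v(0))|_S,\qquad w=v-v(0)-\xi[H_1]-(D\xi)V_s .
\end{gathered}
\end{equation}
Let $\pi^0$ be the harmonic extension of $\pi|_S$. Since $V_s=0$ on $S$, we have $H_1=-\mathcal Ah+\mathcal BU$, where
\[
\mathcal Ah=M\partial_r\pi^0|_S,\qquad \mathcal BU=-M\partial_r(\pi-\pi^0)|_S-x\cdot v(0).
\]
So \eqref{NL} takes the form
\begin{equation}\label{L}
\begin{aligned}
&h_t+\mathcal Ah=\mathcal BU+f_h,\qquad c\vs_t-\Delta\vs=\mathcal CU+f_\vs,\\
&n_t-D\Delta n+\beta n=f_n,\qquad \partial_rn|_S=f_b,\\
&e_t+(V_s+\bar w)\cdot\nabla e=Q_Ee+Q_\sigma\vs+Q_mn-w\cdot\nabla E_s+f_e .
\end{aligned}
\end{equation}
Here $\mathcal C$ is linear, $\bar w=W-V_s$, and $f=f(U)$ collects the terms of second and higher order. Elliptic $L^q$ estimates give
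\begin{equation}\label{low}
\|\mathcal BU\|_{\Gamma^j}\le C|U|_j,\qquad \|w\|_{W^j}\le C[U]_j,\qquad \|\mathcal CU\|_q+\|\pi\|_{W^2}+\|w\|_{W^1}\le C\mathcal Z .
\end{equation}

\subsection{Local existence and uniqueness}
On the time interval $[0,1]$ let $\mathbb X_j$ be the space of $U$ with
\[
h\in L^q(\Gamma^{j+3})\cap W^{1,q}(\Gamma^j),\qquad \vs,n\in W^{2,1}_q,\qquad e\in L^\infty(W^j)\cap C(L^q).
\]
Its norm controls $\sup_t\|U\|_j$ and the $L^q$ norm of $[U]_j$. By a solution we always mean one that lies in $\mathbb X_2$ locally in time. Let $\mathbb Y_j$ be the space of $f$ with
\[
f_h\in L^q(\Gamma^j),\quad f_\vs,f_n\in L^q(L^q),\quad f_e\in L^q(W^j),\quad f_b\in W^{\frac12-\frac1{2q},q}(L^q(S))\cap L^q(\Gamma^1).
\]

We use three standard facts. First, the Dirichlet and Neumann heat equations have maximal $L^q$ regularity in these spaces \cite{DHP}. Second,
\[\mathcal A=\tfrac12\eta M(E_s(1))\big((\tfrac14-\Delta_S)^{1/2}-\tfrac12\big)(-\Delta_S-2)\]
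is an elliptic operator of order three with positive symbol. So $-\mathcal A$ generates an analytic semigroup on $\Gamma^j$ with domain $\Gamma^{j+3}$. As $\Gamma^j$ is a real interpolation space, the Da Prato--Grisvard theorem gives maximal $L^q$ regularity \cite{PS}. Third, transport by a field in $L^q(W^2)$ tangent to $S$ is well posed in $C(W^j)$, $j\le2$, with sources in $L^1(W^j)$.

\begin{lem}\label{linear}
Let $\bar w$ be given, tangent to $S$, with $\|\bar w\|_{L^q(W^2)}\le1$. For given $f$ and $U_0$ with $\partial_rn_0|_S=f_b(0)$, problem \eqref{L} has a unique solution, and $\|U\|_{\mathbb X_j}\le C(\|U_0\|_j+\|f\|_{\mathbb Y_j})$.
\end{lem}
\begin{proof}
Solve for $n$ first. On $[0,\tau]$ define a map as follows. Solve for $h$ with $\mathcal BU$ frozen, then for $\vs$ with $\mathcal C$ evaluated at the new $h$ and the old $\vs,e$, and finally for $e$ with the right side frozen. By \eqref{hardy}, \eqref{low} and H\"older's inequality in time, this affine map has Lipschitz constant $C(\tau^{1/q}+\tau^{1-1/q})$. Take $\tau$ small and repeat.
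\end{proof}

\begin{lem}\label{quad}
If $U,U'$ have norm at most $\delta\ll1$ in $\mathbb X_2$, then
\begin{gather*}
\|f(U)\|_{\mathbb Y_2}\le C\delta^2,\qquad \|\bar w(U)\|_{L^q(W^2)}\le C\delta,\\
\|f(U)-f(U')\|_{\mathbb Y_1}+\delta\|\bar w(U)-\bar w(U')\|_{L^q(W^1)}\le C\delta\|U-U'\|_{\mathbb X_1}.
\end{gather*}
\end{lem}
\begin{proof}
The spaces $W^j,\Gamma^j$ are algebras on which composition with smooth functions is smooth. The pressure operator is a small perturbation of an isomorphism $W^{j+1}\to W^{j-1}\times\Gamma^{j+1}$. The curvature is affine in $\nabla^2h$, with coefficients depending on $(h,\nabla h)$. Hence $\hat V,Z,W\in W^j$ and $H\in\Gamma^j$ are affine in $\nabla^2h\in\Gamma^{j+1}$, with coefficients that are smooth for the norm $|\cdot|_j$. The parabolic terms in $L^q$ have the same structure, being also affine in $\nabla^2\vs,\nabla^2n$. For $f_e$ we use in addition \eqref{hardy} and Moser's estimate in $W^2$.

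Thus at each time the remainders other than $f_b$ are bounded by $C|U|_2[U]_2$ at level $j=2$. Their differences at level $j=1$ are bounded by
\[
C(|U|_2+|U'|_2)[U-U']_1+C([U]_2+[U']_2)|U-U'|_1 .
\]
The bounds for $\bar w$ follow in the same way. Now integrate in time.

Finally, $f_b=x\cdot(I-AA^T)\nabla n$. By interpolation $\|h\|_{\mathbb X_1}$ controls $D\xi$ in $W^{a,q}(W^1)$ for $a<2/3$. For $a=\frac12-\frac1{2q}>\frac1q$ this is an algebra of multipliers of the space of $f_b$, which contains the trace of $\nabla n$.
\end{proof}

With $\bar w=0$ and $f=0$, Lemma \ref{linear} defines a $C_0$ semigroup $\mathsf S(t)$ on $\{U\in\mathcal X:\partial_rn|_S=0\}$. We extend it to $\mathcal X$ by first projecting onto this subspace, changing only $n$, by an amount bounded by the trace norm of $\partial_r n$.

\begin{prop}\label{local}
Let $T>0$. If $U_0\in\mathcal X$ is small and satisfies the boundary conditions, then \eqref{NL} has a unique solution on $[0,T]$. Its $\mathbb X_2$ norms are at most $C_T\|U_0\|$, and
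\begin{equation}\label{approx}
\sup_{t\le T}\|U(t)-\mathsf S(t)U_0\|_1\le C_T\|U_0\|^2 .
\end{equation}
\end{prop}
\begin{proof}
It suffices to take $T=1$. Consider the functions with initial value $U_0$ in the ball of $\mathbb X_2$ of radius $\delta=C\|U_0\|$. For large $C$ this set is nonempty, and by weak compactness it is complete in the norm of $\mathbb X_1$. Map $\bar U$ to the solution of \eqref{L} with $\bar w(\bar U)$ and $f(\bar U)$. By Lemmas \ref{linear} and \ref{quad} the set is mapped into itself. The difference of two images solves \eqref{L} with the additional source $(\bar w'-\bar w)\cdot\nabla e'$, and
\[\|(\bar w'-\bar w)\cdot\nabla e'\|_{W^1}\le C\delta\|\bar w'-\bar w\|_{W^1}.\]
So the map is a contraction in $\mathbb X_1$. The same estimate gives uniqueness among small solutions. Any solution is small on a short interval and can be continued from there by a small one, so uniqueness holds in general.

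For \eqref{approx}, apply Lemma \ref{linear} with $j=1$ and no drift to $U-\mathsf S(t)U_0$, treating $\bar w\cdot\nabla e$ as a source. The initial value is bounded by $C\|f_b\|\le C\|U_0\|^2$.
\end{proof}

\subsection{A damping estimate}
Estimate \eqref{approx} loses a derivative. The next lemma recovers it.

\begin{lem}\label{damp}
There are $\omega\in(0,\beta)$ and $C$ such that, for each $T\ge1$ and as $\|U_0\|\to0$,
\begin{equation}\label{LY}
\|U(T)\|\le Ce^{-\omega T}\|U_0\|+C\Big(\int_0^Te^{-q\omega(T-t)}\|U(t)\|_{L^q}^q\,dt\Big)^{1/q}+o(\|U_0\|).
\end{equation}
For $U=\mathsf S(t)U_0$ this holds without the last term.
\end{lem}
\begin{proof}
The eigenvalues of the symmetric matrix $DV_s$ are $u'$ and $u/r$. The function
\[\Lambda(r)=Q_E-2\min(u',u/r)+g_s/q\]
has $\Lambda(0)=Q_E(0)+(2-3/q)a_0<0$ and $\Lambda(1)=Q_E(1)+a_1/q<0$. Since $r|u|>0$ on $(0,1)$, there are $\omega\in(0,\beta)$ and $C_0$ with $\Lambda\le-3\omega+C_0r|u|$. Put
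\[
\varphi=e^{K(r^2-1)/2},\qquad \mathcal N=\|\varphi\nabla^2e\|_q,\qquad \mathcal P=\|\varphi u\nabla^2e\|_q,\qquad \langle F\rangle=\Big(\int_0^Te^{q\omega t}F^q\,dt\Big)^{1/q}.
\]
Below, $C$ is independent of $K$ and $T$, and $C_K$ is independent of $T$.

\textbf{Step 1.} The function $\pi^1=\varphi\pi-\pi^0$ vanishes on $S$. By \eqref{lin} and \eqref{low}, the only term of $\nabla\Delta\pi^1$ that is not bounded in $L^q$ by $C_K\mathcal Z$ is $\varphi M^{-1}b\,(V_s\cdot\nabla)\nabla e$. Hence $\|\pi^1\|_{W^3}\le C\mathcal P+C_K\mathcal Z$. On $S$ we have $\partial_r(\pi-\pi^0)=\partial_r\pi^1-K\pi$. Since $\varphi\le1$, it follows that
\begin{equation}\label{s1}
\|\mathcal BU\|_{\Gamma^2}\le C\mathcal P+C_K\mathcal Z,\qquad \|\varphi\nabla^2w\|_q\le C\|h\|_{\Gamma^5}+C\mathcal P+C_K\mathcal Z .
\end{equation}

\textbf{Step 2.} Add a large multiple of the unknown to both sides of each parabolic equation, and apply maximal regularity on the half line to $e^{\omega t}(h,\vs,n)$. With $\mathcal E=\|U_0\|+\langle\mathcal Z\rangle+o(\|U_0\|)$, we get from \eqref{low}, \eqref{s1} and Lemma \ref{quad}
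\begin{equation}\label{s2}
e^{\omega T}\|(h,\vs,n,0)(T)\|+\big\langle\|h\|_{\Gamma^5}+\|(\vs,n)\|_{W^2}\big\rangle\le C\langle\mathcal P\rangle+C_K\mathcal E .
\end{equation}

\textbf{Step 3.} Differentiate the equation for $e$ twice and multiply by $\varphi^q|\nabla^2e|^{q-2}\nabla^2e$. The drift is tangent to $S$ and $V_s\cdot\nabla\varphi=-Kr|u|\varphi$. Using \eqref{hardy} we obtain
\begin{multline*}
\tfrac1q(\mathcal N^q)'+3\omega\mathcal N^q+(K-C_0)\int_Br|u|\varphi^q|\nabla^2e|^q\\
\le C\mathcal N^{q-1}\big(\|\varphi\nabla^2w\|_q+\|(\vs,n)\|_{W^2}+\mathcal Z+\|f_e\|_{W^2}\big)+C_K\|\bar w\|_{W^2}\|e\|_{W^2}^q .
\end{multline*}
Since $|u|^q\le Cr|u|$, the integral is at least $\mathcal P^q/C$. Young's inequality, \eqref{s1} and \eqref{s2} now give
\[
e^{q\omega T}\mathcal N(T)^q+\langle\mathcal N\rangle^q+(K-C_0)\langle\mathcal P\rangle^q\le C\langle\mathcal P\rangle^q+C_K\mathcal E^q .
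\]
Fix $K>C_0+C+1$. The equation for $e$ bounds $\|e_t\|_q$ by $C[U]_2$ plus quadratic terms, and this controls $e^{\omega T}\|e(T)\|_q$. We conclude that $e^{\omega T}\|U(T)\|+\langle[U]_2\rangle\le C\mathcal E$. Finally $\mathcal Z\le\varepsilon[U]_2+C_\varepsilon\|U\|_{L^q}$, and \eqref{LY} follows.
\end{proof}

\subsection{Global existence and instability}
The map $U_0\mapsto\mathsf S(\cdot)U_0\in L^q(0,T;L^q)$ is compact by the Aubin--Lions lemma. By \eqref{LY}, the image of the unit ball under $\mathsf S(T)$ has measure of noncompactness at most $2Ce^{-\omega T}$. So the essential spectral radius of $\mathsf S(1)$ is at most $e^{-\omega}$ \cite{Nu}. By \cite[Chapter V.3]{EN}, the spectrum of the generator in $\re z>-\omega/2$ consists of finitely many eigenvalues of finite multiplicity, and $\mathsf S(t)$ decays exponentially on the complementary spectral subspace.

Such eigenfunctions have $n=0$, because $\omega<\beta$. In the variables
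\[
\tilde\sigma=\vs-\xi\cdot\nabla\sigma_s,\quad \tilde E=e-\xi\cdot\nabla E_s,\quad \tilde p=\pi-\xi\cdot\nabla p_s,\quad \tilde V=v-(DV_s)\xi,
\]
they are exactly the nontrivial solutions, with $h\in\Gamma^5$, $\tilde\sigma,\tilde E\in W^2$ and $\ba=\tilde V(0)$, of
\begin{equation}\label{EP}
\begin{aligned}
&cz\tilde\sigma-c\,\ba\cdot\nabla\sigma_s=\Delta\tilde\sigma-\lambda\tilde\sigma, &&\tilde\sigma|_S=-\sigma_s'(1)h,\\
&\tilde V=-M\nabla\tilde p+b\tilde EV_s,\quad \dv\tilde V=g_\sigma\tilde\sigma+g_E\tilde E,\quad &&\tilde p|_S=-\tfrac\eta2(\Delta_S+2)h,\\
&z\tilde E+V_s\cdot\nabla\tilde E+(\tilde V-\ba)\cdot\nabla E_s=Q_E\tilde E+Q_\sigma\tilde\sigma,\quad &&zh=a_1h+x\cdot(\tilde V-\ba)|_S .
\end{aligned}
\end{equation}
For $\bb\in\mathbb C^3$, the \emph{translation mode} $h=\bb\cdot x$, $(\tilde\sigma,\tilde E,\tilde p,\tilde V)=-\bb\cdot\nabla(\sigma_s,E_s,p_s,V_s)$ solves \eqref{EP} for any $z$ if $\ba=-z\bb$. It has $\tilde V(0)=a_0\bb$, so as an eigenfunction it belongs to $z=-a_0$. The moving frame has thus removed the neutral eigenvalue.

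\begin{proof}[Proof of Theorem \ref{A}]
By \eqref{approx}, we may replace $U(t)$ by $\mathsf S(t)U_0$ in the integral in \eqref{LY}.

\textbf{Stability.} If no eigenvalue has $\re z\ge0$, then $\|\mathsf S(t)\|\le Ce^{-\delta t}$ for some $\delta\in(0,\omega)$. Hence $\|U(T)\|\le Ce^{-\delta T}\|U_0\|+o(\|U_0\|)$. Fix $T$ large. Then $\|U(T)\|\le\frac12\|U_0\|$ for small data, and we can iterate. Also $|X'|=|\hat V(0)|\le C\|U\|$.

\textbf{Instability.} Let $\Sigma>0$ be the largest real part of an eigenvalue. Let $\Pi$ be the real spectral projection for the eigenvalues on the line $\re z=\Sigma$. The quotient $(U(T)-\mathsf S(T)U_0)/\|U_0\|$ is bounded in the reflexive space $\mathcal X$ and tends to zero in $\|\cdot\|_1$. So it tends to zero weakly, and its image under the finite rank operator $\Pi$ tends to zero. Therefore, for some $\Sigma'\in(0,\Sigma)$ and an integer $d$,
\begin{align*}
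\|U(T)\|&\le CT^de^{\Sigma T}\|\Pi U_0\|+Ce^{\Sigma'T}\|U_0\|+o(\|U_0\|),\\
\|\Pi U(T)\|&\ge C^{-1}T^{-d}e^{\Sigma T}\|\Pi U_0\|-o(\|U_0\|).
\end{align*}
Fix $T$ large, with $C\geq1$ as in these two inequalities. Near $0$, the cone $\|U\|\le4C^2T^{2d}\|\Pi U\|$ is then invariant under the time $T$ map, and $\|\Pi U\|$ at least doubles at each step. Start from an arbitrarily small element of the range of $\Pi$; then $n\equiv0$. For any fixed small $\varepsilon$, the solution reaches a point of the cone with $\varepsilon\le\|U\|\le C_T\varepsilon$.

It remains to show that, in this cone and near $0$, the $L^1$ distance to the translates is at least a constant times $\|U\|$. Otherwise there are $U_i$ in the cone, with $\varepsilon_i=\|U_i\|\to0$, at distance $o(\varepsilon_i)$ from the translates by some $x_i$. Comparing the domains gives $|x_i|\le C\varepsilon_i$. Along a subsequence $x_i/\varepsilon_i\to\bb$ and $U_i/\varepsilon_i\rightharpoonup U_*$, with $\Pi U_*\ne0$. Expanding to first order gives
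\[h_*=\bb\cdot x,\qquad \vs_*=(\xi[h_*]-\bb)\cdot\nabla\sigma_s,\qquad e_*=(\xi[h_*]-\bb)\cdot\nabla E_s.\]
So $U_*$ is a translation mode. It belongs to the eigenvalue $-a_0$, and hence $\Pi U_*=0$. This is a contradiction.
\end{proof}

\section{Small and large proliferation rates}

\subsection{Separation of variables}
Problem \eqref{EP} commutes with rotations. So it suffices to consider solutions \emph{of type $Y$}, whose scalar unknowns are radial functions times a real spherical harmonic $Y$ of degree $\ell$, with $\|Y\|_{L^2(S)}=1$. Write
\[
h=\rho Y,\qquad \tilde p|_S=\varpi Y,\qquad L=\ell(\ell+1),\qquad \kappa_\ell=(L-2)/2 .
\]
In \eqref{EP} we have $\varpi=\eta\kappa_\ell\rho$. If $\ell\ne1$ then $\ba=0$, since the Cartesian components of $\tilde V$ contain only the degrees $\ell\pm1$.

If $\ell=1$, we subtract the translation mode with the same $h$. To exclude $\re z\ge0$ it is then enough to verify:
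\begin{equation}\label{one}
\text{for $\re z\ge0$, a solution of \eqref{EP} of degree $1$ with $h=0$ and arbitrary $\ba$ is trivial.}
\end{equation}

We shall produce unstable eigenvalues from the following lemma. The \emph{forced problem} is \eqref{EP} with $\varpi=\eta\kappa_\ell\rho-1$.

\begin{lem}\label{forced}
If for some $z>0$ the forced problem has no solution of type $Y$, then \eqref{EP} has an eigenfunction of type $Y$ whose eigenvalue has positive real part.
\end{lem}
\begin{proof}
Otherwise $e^z-\mathsf S(1)$ is invertible on the states of type $Y$ with $n=0$. A boundary pressure $-e^{zt}Y$ adds $e^{zt}$ times a fixed $W^2$ field to $v$, and so adds a source $e^{zt}f\in\mathbb Y_2$ to the linear system. This system then has exactly one solution of type $Y$ with $n=0$ and $U(t+1)=e^zU(t)$. Since $e^{-z\tau}U(t+\tau)$ is such a solution as well, $U(t)=e^{zt}U(0)$. So $U(0)$ solves the forced problem.
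\end{proof}

\subsection{The dispersion relation}
In the rest of this section $\|\cdot\|$ is the $L^2(B)$ norm. The original radius $R$ lies in a compact subset of $(0,\infty)$ that depends only on $\lambda,\bar\sigma,\vartheta$. Indeed $\int\vartheta(E_s)(\sigma_s-\bar\sigma)=0$, while the rescaled $\sigma_s$ tends to $1$ as $R\to0$ and to $0$ almost everywhere as $R\to\infty$. So the dilation does not affect the uniformity of our constants.

If $\ba=0$ and $\re(\lambda+cz)\ge0$, then $\tilde\sigma=-\rho\sigma_s'(1)\iota_\ell(r;z)Y$ with $\iota_\ell(1;z)=1$. By Kato's inequality $|\iota_\ell|\le r^\ell$. We write $\iota_\ell(r)$ for the value at $z=0$. It decreases with $\ell$, and $\sigma_s'=\sigma_s'(1)\iota_1$.

Let $\Phi$ solve $\dv(M\nabla\Phi)=0$, $\Phi|_S=Y$, and put $\Lambda_\ell=\int M|\nabla\Phi|^2$. By the Dirichlet principle $\ell/C\le\Lambda_\ell\le C\ell$. For $\ell\ge1$, functions of type $Y$ satisfy $\|F\|\le\ell^{-1}\|\nabla F\|$, also with radial weights. This and Caccioppoli's inequality give
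\begin{equation}\label{Phi}
\|\Phi\|+\|(1-r)\nabla\Phi\|\le C(\ell+1)^{-1/2}.
\end{equation}

Put $\tilde E=E_sF$. Define $v[\tilde\sigma,F]=-M\nabla\pi+bE_sFV_s$, where $\pi\in H^1_0(B)$ is chosen so that $\dv v=\mu\vartheta\tilde\sigma+g_EE_sF$. Then $\tilde V=v[\tilde\sigma,F]-\varpi M\nabla\Phi$, and the transport equation reads
\begin{equation}\label{F}
\mathcal O_zF=-\mu\vartheta\tilde\sigma-\big(v[\tilde\sigma,0]-\varpi M\nabla\Phi-\ba\big)\cdot\nabla\log E_s,
\end{equation}
where $\mathcal O_zF=zF+V_s\cdot\nabla F-(Q_E+u\psi)F+v[0,F]\cdot\nabla\log E_s$. Testing $\dv\tilde V$ with $\Phi$ gives
\begin{equation}\label{flux}
\int_S(x\cdot\tilde V)Y=-\varpi\Lambda_\ell+\int_B(\mu\vartheta\tilde\sigma+g_EE_sF)\Phi+\int_BbE_sF\,V_s\cdot\nabla\Phi .
\end{equation}
With $\varphi=e^{K(r^2-1)/2}$ we have
\begin{equation}\label{coer}
\re\int\varphi^2\bar F\,\mathcal O_zF\ge\int\big(\re z-Q_E-u\psi-\tfrac12g_s+Kr|u|\big)\varphi^2|F|^2-\max\psi\,\|\varphi v[0,F]\|\,\|\varphi F\| .
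\end{equation}
The operator $\mathcal O_z$ is a bounded perturbation of the generator of a $C_0$ group. So if the right side is at least $\delta\|\varphi F\|^2$, then $\mathcal O_z$ is invertible on $L^2$ functions of type $Y$, with bound $1/\delta$ in the weighted norm.

For $\ell\ne1$, equations \eqref{F} and \eqref{flux} then reduce the kinematic condition to $z\rho=B_\ell(z)\rho-A_\ell(z)\varpi$. Here $A_\ell,B_\ell$ are analytic, real for real $z$, and independent of $\eta$, and $A_0=0$. Put
\[D_\ell(z)=z+\eta\kappa_\ell A_\ell(z)-B_\ell(z).\]
An eigenvalue is a zero of $D_\ell$, and the forced problem requires $D_\ell\rho=A_\ell$. By Lemma \ref{forced} and Theorem \ref{A}, a positive zero of $D_\ell$ at which $A_\ell\ne0$ implies instability.

\subsection{Small $\mu$}
\begin{proof}[Proof of Theorem \ref{B}(i)]
We have $|u|\le C\mu(1-r)$, $|g_s|+|u'|+|g_EE_s|\le C\mu$ and $Q_E\le-\gamma m_s+C\mu$. Evaluating \eqref{psi} at the maximum of $\psi$ gives $\psi\le C\mu$. In particular $\vartheta(E_s)$ and $M(E_s)$ are constant up to $O(\mu)$. Also $\|v[\tilde\sigma,F]\|\le C\mu(\|\tilde\sigma\|+\|F\|)$. By \eqref{coer} with $K=0$, there is $\delta>0$ such that $\|\mathcal O_z^{-1}\|\le C$ and $\re(\lambda+cz)\ge0$ for $\re z\ge-\delta$, all $\ell$ and all small $\mu$.

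For $\ell=1$ and $h=0$ we get $\|\tilde\sigma\|\le C|\ba|$ and $\|F\|\le C\mu|\ba|$. Then \eqref{flux} and the kinematic condition give $|\ba|\le C\mu|\ba|$. So \eqref{one} holds.

For $\ell\ne1$, \eqref{F} gives $\|F\|\le C\mu(|\rho|(\ell+1)^{-1/2}+|\varpi|\ell^{1/2})$. By \eqref{Phi} and \eqref{flux}, uniformly in $\ell$ and in $\re z\ge-\delta$,
\[
A_\ell=\Lambda_\ell+O(\mu^2),\qquad B_\ell=a_1-\mu\sigma_s'(1)\int_B\vartheta\,\iota_\ell(r;z)Y\Phi+O(\mu^2)=O(\mu).
\]
For fixed $\ell$ we have $\Phi=r^\ell Y+O(\mu)$ in $L^2$. Since $g_s$ has mean zero, $1-\bar\sigma=\int_0^1\sigma_s'r^3dr+O(\mu)$. Hence
\[
B_\ell(0)=\mu\vartheta(E_s(1))\sigma_s'(1)\int_0^1\big(\iota_1r^3-\iota_\ell r^{\ell+2}\big)dr+O(\mu^2).
\]
Thus $B_0(0)\le-\mu/C$ and $B_2(0)\ge\mu/C$. Define
\[\eta_*=\sup_{\ell\ge2}\frac{B_\ell(0)}{\kappa_\ell A_\ell(0)}\in[\mu/C,C\mu].\]
If $\eta<\eta_*$, then $D_\ell(0)<0$ for some $\ell\ge2$. This $D_\ell$ has a positive zero, which gives instability.

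Let $\eta>\eta_*$, so that $D_\ell(0)>0$ for all $\ell\ne1$. Suppose $D_\ell(z)=0$ with $\re z\ge0$. Taking real parts gives $\eta\kappa_\ell\Lambda_\ell\le C\mu$, and then $|z|\le C\mu$. By Cauchy's estimate, $|D_\ell'-1|\le C\mu$ in the disc $|z|\le\delta/2$. So $D_\ell$ is injective in this disc and increasing on its real diameter. As $D_\ell(\bar z)=0$ too, $z$ is real, and then $D_\ell(0)\le0$. This contradiction and Theorem \ref{A} give stability.
\end{proof}

\subsection{Large $\mu$}
\begin{proof}[Proof of Theorem \ref{B}(ii)]
Rescale time so that $\mu=1$. This replaces $\eta$ by $\eta/\mu$ and preserves (A2). All constants below depend only on $\lambda,\bar\sigma,\vartheta,M$. We have
\[1/C\le a_1\le C,\qquad |u|\le Cr(1-r),\qquad \psi\le C,\qquad Q_E<0.\]
Also $g_s\le a_1$, because both factors of $g_s$ are nondecreasing in $r$.

Test the equation that defines $v[0,F]$ with $\varphi^2\bar\pi$, and use $\|\varphi\pi\|\le\ell^{-1}\|\varphi\nabla\pi\|$. For $\ell\ge C_K$ this gives
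\[\|\varphi v[0,F]\|\le C\|\varphi uF\|+C_K\ell^{-1}\|\varphi F\|,\]
with $C$ independent of $K$. For real $z\ge3a_1/4$, Young's inequality and $u^2\le Cr|u|$ bound the right side of \eqref{coer} from below by
\[
\int\big(\tfrac18a_1-C_K\ell^{-1}+(K-C)r|u|\big)\varphi^2|F|^2 .
\]
Fix $K>C$. Then $\|\mathcal O_z^{-1}\|\le C$ for all large $\ell$. As before we obtain $A_\ell=\Lambda_\ell+O(1)$ and $B_\ell=a_1+O(1/\ell)$. Fix $\ell$ large, and then let $\eta$ be small. Then $A_\ell>0$ on $[3a_1/4,5a_1/4]$, and $D_\ell$ changes sign on this interval. This gives instability.
\end{proof}

\section{The exact threshold and interior fingering}

In this section $c=0$ and $\vartheta\equiv1$. So $g_s=\mu(\sigma_s-\bar\sigma)$ is increasing and $g_E=0$.

\subsection{Reduction to a cooperative system}
Let $\ell\ge1$, and for the moment let $\ba=0$. Write $\tilde E=e(r)Y$ and $\tilde V\cdot x/r=r^{-2}\Psi(r)Y$. Put
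\[
\mathcal R=1/M(E_s),\qquad k=\mathcal Rbu\ge0,\qquad J=r^2\iota_\ell/\iota_1,\qquad \nu=g_s'/\psi .
\]
The resistance $\mathcal R$ is nonincreasing in $r$. If $\tilde p=\pi(r)Y$, Darcy's law and the divergence equation read
\[\pi'=-\mathcal R\Psi/r^2+ke,\qquad L\pi=-\mathcal R(\Psi'+\rho g_s'J).\]
So \eqref{EP} becomes
\begin{equation}\label{ode}
\begin{gathered}
\mathcal L\Psi:=-(\mathcal R\Psi')'+L\mathcal R\Psi/r^2=Lke+\rho(\mathcal Rg_s'J)',\qquad \mathcal R(\Psi'+\rho g_s'J)|_{r=1}=-L\varpi,\\
T_ze:=ze+ue'-Q_Ee=|E_s'|r^{-2}(\Psi+\rho\nu J),\qquad z\rho=a_1\rho+\Psi(1),
\end{gathered}
\end{equation}
with $\Psi=O(r^2)$ at $r=0$.

Let $N,\bar N$ solve $\mathcal LN=\mathcal L\bar N=0$ with $N(0)=0$, $N(1)=1$, $\bar N(1)=0$. Put $P=\mathcal RN'$ and $\bar P=-\mathcal R\bar N'$, and normalize $\bar N$ by $P\bar N+N\bar P=1$. These four functions are positive on $(0,1)$, $P$ is increasing, and $N\sim Cr^{\ell+1}$ at $0$. The Dirichlet Green function of $\mathcal L$ is $G(r,t)=N(\min(r,t))\bar N(\max(r,t))$. The first line of \eqref{ode} gives
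\begin{equation}\label{Psi}
\Psi=\Psi(1)N+L\int_0^1G(\cdot,t)ke\,dt+\rho\,\Xi,\qquad P(1)\Psi(1)=-L\varpi+L\int_0^1kNe-\rho\int_0^1Pg_s'J,
\end{equation}
where $\Xi(r)=N(r)\int_r^1\bar Pg_s'J-\bar N(r)\int_0^rPg_s'J$. On $C[0,1]$ define
\[
\mathcal Ky=L|E_s'|r^{-2}\int_0^1G(r,t)k(t)y(t)\,dt,\qquad \mathfrak p(y)=\frac L{P(1)}\int_0^1kNy .
\]
Both are positive. The operator $\mathcal K$ is compact, because $|\mathcal Ky|\le Cr\max|y|$ and the kernel is continuous for $r>0$.

We now substitute $y=e-\rho|E_s'|N/r^2$. Differentiating $uE_s'=Q$ gives
\[T_0\big(|E_s'|N/r^2\big)=|E_s'|r^{-2}(uN'-g_sN+\nu N).\]
Using also $\Psi(1)=(z-a_1)\rho$, we arrive at
\begin{equation}\label{coop}
T_zy=\mathcal Ky+\rho\,\mathcal S,\qquad (z+d_\ell)\rho+\frac{L\varpi}{P(1)}=\mathfrak p(y).
\end{equation}
Here $d_\ell$ is a real constant independent of $z$ and $\eta$, and
\begin{equation}\label{S}
\mathcal S=\mathcal K\big(|E_s'|N/r^2\big)+|E_s'|r^{-2}\big[\nu(J-N)+(g_s-a_1)N-uN'+\Xi\big]\in C[0,1].
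\end{equation}
The following sign property is the key to Theorem \ref{C}. It is proved in Appendix 2.

\begin{lem}\label{pos}
For every $\ell\ge1$ we have $N\le r^{\ell+1}$, and the bracket in \eqref{S} is nonnegative. Hence $\mathcal S\ge0$, and $\mathcal S>0$ on $(0,1)$ unless $k\equiv0$.
\end{lem}

For $\re z\ge0$ we invert $T_z$ on $C[0,1]$ by integrating backward along $\dot r=u(r)$. Since $Q_E<-\mu\bar\sigma$,
\[|T_z^{-1}f|\le T_{\re z}^{-1}|f|\le\frac{\max|f|}{\re z+\mu\bar\sigma}.\]
Let $\mathfrak r(z)$ be the spectral radius of the compact operator $T_z^{-1}\mathcal K$, and put
\[\mathfrak F_\ell=\mathfrak r(0).\]
This number does not involve $\eta$. It is the gain of the interior feedback loop when the boundary is held fixed. If $\mathfrak r(\re z)<1$, set
\[
y_z=\sum_{i\ge0}(T_z^{-1}\mathcal K)^iT_z^{-1}\mathcal S,\qquad \mathcal D_\ell(z)=z+d_\ell+\frac{\eta L\kappa_\ell}{P(1)}-\mathfrak p(y_z).
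\]
By Lemma \ref{pos}, $|y_z|\le y_{\re z}$, and $y_z$ is nonincreasing in real $z$. For $\ell\ge2$, an eigenvalue in this range is a zero of $\mathcal D_\ell$, and the forced problem requires $\mathcal D_\ell(z)\rho=L/P(1)$.

\begin{lem}\label{super}
If $z\ge0$ and $y\ge0$ solves $y=T_z^{-1}(\mathcal Ky+\mathcal S)$, then $\mathfrak r(z)<1$.
\end{lem}
\begin{proof}
We may assume $\mathfrak r(z)>0$, so that $k\not\equiv0$. By the Krein--Rutman theorem \cite{KR} there is a nonzero positive functional $\mathfrak f$ with $\mathfrak f\circ T_z^{-1}\mathcal K=\mathfrak r(z)\mathfrak f$. Since $\mathcal K$ is an integral operator, $\mathfrak f$ has a density. Hence $(1-\mathfrak r(z))\mathfrak f(y)=\mathfrak f(T_z^{-1}\mathcal S)>0$.
\end{proof}

\subsection{The threshold}
\begin{lem}\label{low01}
There is no eigenvalue with $\re z\ge0$ for $\ell=0$ or $\ell=1$.
\end{lem}
\begin{proof}
For $\ell=0$, the divergence theorem gives
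\[z\rho=\rho\,\mu\sigma_s'(1)\int_0^1(\iota_1r^3-\iota_0r^2)\,dr.\]
The integral is negative, so $\rho=0$. Then $\tilde\sigma=0$, $\tilde V=0$ and $T_z\tilde E=0$, so the solution is trivial.

For $\ell=1$, the translation mode solves \eqref{coop} with $z=0$, $\rho=1$, $\varpi=0$ and $y=|E_s'|(1-N/r^2)\ge0$. By Lemma \ref{super}, $\mathfrak F_1<1$. So this $y$ equals $y_0$, and $\mathcal D_1(z)=z+\mathfrak p(y_0-y_z)$. Since $|\mathfrak p(y_z)|\le\mathfrak p(y_0)$, the only zero of $\mathcal D_1$ in $\re z\ge0$ is $z=0$.

To verify \eqref{one}, let $h=0$ and $\ba\cdot x=aY$ on $S$. Then $\Psi(1)=a$ and $T_ze=|E_s'|(\Psi/r^2-a)$. By \eqref{Psi}, $T_ze=\mathcal Ke-ay_0$ and $a=\mathfrak p(e)$. Hence $a\,\Theta(z)=0$, where
\[\Theta(z)=1+\mathfrak p\big((T_z-\mathcal K)^{-1}y_0\big).\]
From $(T_z-\mathcal K)y_0=zy_0+\mathcal S$ we get $z\Theta(z)=\mathcal D_1(z)$, while $\Theta(0)\ge1$. So $\Theta(z)\ne0$, and $a=0$, $e=0$.
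\end{proof}

\begin{lem}\label{mode}
For each $\ell\ge2$ there is $\eta_\ell\in(-\infty,\infty]$ with the following properties. In degree $\ell$ there is no eigenvalue with $\re z\ge0$ if $\eta>\eta_\ell$, and there is one with $\re z>0$ if $\eta<\eta_\ell$. Moreover $\eta_\ell<\infty$ if and only if $\mathfrak F_\ell<1$.
\end{lem}
\begin{proof}
Let $\mathfrak F_\ell<1$, and define $\eta_\ell=P(1)(\mathfrak p(y_0)-d_\ell)/(L\kappa_\ell)$. Then $\mathcal D_\ell(0)$ has the sign of $\eta-\eta_\ell$, and
\[\re\mathcal D_\ell(z)\ge\re z+\mathcal D_\ell(0)\qquad(\re z\ge0).\]
If $\eta>\eta_\ell$ there is no zero in $\re z\ge0$. If $\eta<\eta_\ell$ there is a positive zero, and Lemma \ref{forced} applies.

Let $\mathfrak F_\ell\ge1$. The function $\mathfrak r$ is upper semicontinuous and tends to $0$ at $+\infty$. So there is a largest $z_0\ge0$ with $\mathfrak r(z_0)\ge1$. As $z\downarrow z_0$ we must have $\max y_z\to\infty$; otherwise compactness yields a limit that contradicts Lemma \ref{super}. Along a subsequence, $y_z/\max y_z$ converges to a nonzero $y\ge0$ with $y=T_{z_0}^{-1}\mathcal Ky$. Then $ky\not\equiv0$, so $\mathfrak p(y)>0$ and $\mathcal D_\ell(z)\to-\infty$. Thus for every $\eta$ the function $\mathcal D_\ell$ has a zero in $(z_0,\infty)$, and Lemma \ref{forced} applies. We set $\eta_\ell=\infty$.
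\end{proof}

\subsection{Proof of Theorem \ref{C}}
Put $\eta_*=\sup_{\ell\ge2}\eta_\ell$. By Lemmas \ref{low01} and \ref{mode} and Theorem \ref{A}, the stationary solution is stable for $\eta>\eta_*$ and unstable for $\eta<\eta_*$. Theorem \ref{B}(ii) gives $\eta_*>0$.

(i) For $\eta=1$, the eigenvalues with $\re z\ge0$ have finite total multiplicity, by Section 3.4. So $\eta_\ell\le1$ for all large $\ell$. Hence $\eta_*<\infty$ exactly when $\mathfrak F_\ell<1$ for all $\ell\ge2$.

For $\ell\ge2$ we have $\mathcal L(r^2)\ge(L-2)\mathcal R\ge\frac23L\mathcal R$. The maximum principle gives $L\int Gk\,dt\le\frac32r^2\max|bu|$. Since $|u|\le\mu\bar\sigma/3$ and $|E_s'|\le\sqrt\lambda E_s(0)$, we get
\[\mathfrak F_\ell\le\tfrac12\sqrt\lambda\,E_s(0)\max|b|.\]
This is the stated condition in the rescaled variables.

(ii) Choose $[r_1,r_2]\subset(0,1)$ with $E_s([r_1,r_2])\subset\mathcal I$, and put $\tau=(r-r_1)/(r_2-r_1)$. Fix a continuous $y$ with $0\le y\le1$, equal to $1$ for $0\le\tau\le2/3$ and supported in $\{r\ge r_1/2,\ \tau\le3/4\}$. Below, $C$ is independent of $M$ and $\ell$.

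On $[r_1,r_2]$ we have $|\mathcal R'|\ge K\mathcal R/C$ and $k\ge|\mathcal R'|/C$. For $\Psi_0=\sin(\pi\tau)$,
\[
\mathcal L\Psi_0=\mathcal R\big(-\Psi_0''+L\Psi_0/r^2\big)+|\mathcal R'|\Psi_0' .
\]
If $K\ge CL$, this is at most $C|\mathcal R'|$ for $\tau\le2/3$, and it is nonpositive for $\tau\ge2/3$. So $\mathcal L\Psi_0\le Cky$ on $[r_1,r_2]$, and the maximum principle gives $\mathcal Ky\ge L\Psi_0/C$ there. Every backward characteristic from the support of $y$ crosses the region $3/4\le\tau\le1$. Hence $T_0^{-1}\mathcal Ky\ge Ly/C$, and so $\mathfrak F_\ell\ge L/C$. Choose first $\ell\ge2$ with $L\ge C$, and then $K$. This gives $\eta_*=\infty$. \qed

\section{Discussion}

The ball can lose stability in two ways. The first is the familiar competition between proliferation and surface tension at the boundary. The second comes from the matrix. An outward displacement of dense matrix slows the inward flow at that place, and this increases the displacement. When the gain $\mathfrak F_\ell$ of this loop reaches $1$, the tumor is unstable however stiff its boundary is. By Theorem \ref{C}(ii) this can happen for arbitrarily small $\mu$. So the bound $\mu_0$ in Theorem \ref{B}(i) must depend on the mobility law.

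The unstable modes exhibited here all have degree $\ell\ge2$. We make no claim about the radial instability suggested by the simulations in \cite{LH}, or about the case $\eta=\eta_*$. When $\mu$ is not small and either $\vartheta$ varies or $c>0$, Theorem \ref{A} still applies, but we have not proved that there is a single threshold. For $c>0$ the first instability may be oscillatory even without ECM \cite{FH3}.

\section*{Appendix 1: Proof of Lemma \ref{profile}}

The profile is smooth on $(0,1)$. Differentiating $uE_s'=Q$ a total of $j$ times gives
\[uy'+(ju'-Q_E)y=F_j,\qquad y=E_s^{(j)},\]
where $F_j$ involves only derivatives of $E_s$ of order less than $j$ and of $u$ of order at most $j$. Suppose that $E_s\in C^{j-1}(0,1]$ and that $uy$ is bounded near $r=1$; this holds for $j=1$. Since $Q_E(1)<0$, nonzero homogeneous solutions grow faster than $1/(1-r)$. So $y$ is the solution obtained by integrating from $r=1$, and it is continuous up to $r=1$. The equation then shows that $uy'$ is bounded. By induction $E_s\in C^\infty(0,1]$.

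Near $r=0$, the equation for $j=1$ reads $ry'=(\theta_0+o(1))y+O(r)$ with $\theta_0=-Q_E(0)/a_0-1>2$. Integrating toward $0$ gives $E_s'=O(r)$, and hence $Q=O(r^2)$ along the profile. With $\partial=r\,d/dr$ we have
\[\partial E_s=\frac{Q}{u/r},\qquad \frac ur=\int_0^1g_s(\tau r)\tau^2d\tau.\]
By induction, $\partial^jE_s$ and $\partial^j(u/r)$ are $O(r^2)$ for $j\ge1$. This gives the bounds on $\nabla^jE_s$ and $V_s$.

The equation for $j=1$ is equivalent to the equation in \eqref{psi}. The inequality in \eqref{psi} follows from (A2) and $u'=g_s+2|u|/r$. At a maximum of $\psi$ on $[0,1]$ we have $u\psi'=0$, so $\psi\le\sigma_s'/\sigma_s\le\sqrt\lambda$ there. \qed

\section*{Appendix 2: Proof of Lemma \ref{pos}}

We have $\iota_\ell\propto r^{-1/2}I_{\ell+1/2}(\sqrt\lambda r)$, so
\[\frac{\iota_\ell'}{\iota_\ell}=\frac\ell r+\sqrt\lambda\,\frac{I_{\ell+3/2}}{I_{\ell+1/2}}.\]
It is classical that this quantity increases with $\ell$, while the Bessel ratio lies in $(0,1)$ and decreases with $\ell$. Hence
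\begin{equation}\label{J}
J/r^2\ \text{is nondecreasing},\qquad J\ge r^{\ell+1},\qquad \sigma_s''/\sigma_s'\le\sqrt\lambda+1/r .\tag{A.1}
\end{equation}

\textbf{Step 1.} We show that $\nu\ge g_s-g_s(0)$. Put $\psi_0=\sigma_s'/(\sigma_s-\sigma_s(0))$; the claim is $\psi\le\psi_0$. We have
\[\psi_0\ge\sigma_s'/\sigma_s\ge\sqrt\lambda-1/r,\qquad \psi_0'/\psi_0=\sigma_s''/\sigma_s'-\psi_0.\]
The ratio $\psi/\psi_0$ tends to $0$ at $r=0$, so it has a maximum in $(0,1]$. There $u\psi'/\psi=u\psi_0'/\psi_0$, and \eqref{psi} and \eqref{J} give
\[
\nu=\frac{\mu\sigma_s'}{\psi}\ge\mu\sigma_s+|u|\Big(\psi_0+\frac2r-\frac{\sigma_s''}{\sigma_s'}\Big)\ge\mu\sigma_s\ge\frac{\mu\sigma_s'}{\psi_0}.
\]
So the maximum is at most $1$.

\textbf{Step 2.} Put $\theta=N/r^{\ell+1}$ and
\[\chi(r)=\frac{\ell+1}{2\ell+1}(1-r^{2\ell+1})\le\min\Big\{1,\frac{(\ell+1)(1-r^3)}3\Big\}.\]
We claim that
\begin{equation}\label{two}
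rN'\ge(\ell+1)N,\qquad r^{\ell+1}\bar P\ge1-\chi .\tag{A.2}
\end{equation}
The first inequality follows from
\[\big(r^{\ell+1}P-(\ell+1)r^\ell\mathcal RN\big)'=-(\ell+1)r^\ell\mathcal R'N\ge0.\]
It shows that $\theta$ is nondecreasing and $\theta\le1$, so $N\le r^{\ell+1}\le J$.

For the second, $\bar P(1)=1$ and $\bar N=\int_r^1\bar P/\mathcal R$. Since $\mathcal R$ is nonincreasing,
\[-\bar P'=L\mathcal R\bar N/r^2\ge Lr^{-2}\int_r^1\bar P.\]
The function $r^{-\ell-1}(1-\chi)$ satisfies this relation with equality and equals $1$ at $r=1$. Comparison for this Volterra inequality gives the claim.

\textbf{Step 3.} We show that for $0<t\le r<1$
\begin{equation}\label{key}
J(t)P(t)\bar N(r)\le J(r)-N(r)+(t/r)^3N(r)\chi(r).\tag{A.3}
\end{equation}
Fix $t'\in(0,1)$, and consider on $[t',1]$ the function
\[
\mathcal F(r)=r^{\ell+1}-N(r)+\theta(t')\,t'^{\,2\ell+1}r^{-\ell}\chi(r).
\]
Both $r^{\ell+1}$ and $r^{-\ell}\chi$ solve $y''=Ly/r^2$. Hence
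\[
\mathcal L\mathcal F=|\mathcal R'|(\ell+1)\Big[r^\ell-\theta(t')\,t'^{\,2\ell+1}\frac{\ell r^{-\ell-1}+(\ell+1)r^\ell}{2\ell+1}\Big]\ge0 .
\]
Compare $\mathcal F$ with $t'^{\,\ell+1}P(t')\bar N(r)$. Both vanish at $r=1$. At $r=t'$ the former is at least the latter, since $P\bar N=1-N\bar P\le1-\theta+\theta\chi$ by \eqref{two}. By the maximum principle and the monotonicity of $\theta$,
\[
P(t')\bar N(r)\le(t'/r)^{-\ell-1}(1-\theta(r))+(t'/r)^\ell\theta(r)\chi(r),\qquad t'\le r .
\]
Let $\tau=t/r$ and choose $t'=\tau^{1/\ell}r\in[t,r]$. Since $P$ is increasing and $(\ell+1)/\ell\le2$,
\[P(t)\bar N(r)\le\tau^{-2}(1-\theta(r))+\tau\theta(r)\chi(r).\]
By \eqref{J}, $J(t)\le\tau^2J(r)$ and $J\theta\ge N$. So the left side of \eqref{key} is at most
\[J-J\theta(1-\tau^3\chi)\le J-N(1-\tau^3\chi),\]
all functions being evaluated at $r$. This proves \eqref{key}.

\textbf{Step 4.} Since $\int_0^1g_sr^2dr=0$, we have $g_s(r)=\int_0^1g_s'(t)(t^3-\mathbf 1_{r<t})\,dt$. Therefore
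\[
-u(r)=\int_0^rg_s'(t)\frac{t^3(r^{-2}-r)}3\,dt+\int_r^1g_s'(t)\frac{r(1-t^3)}3\,dt .
\]
Together with $g_s-a_1=-\int_r^1g_s'$, this gives
\[(g_s-a_1)N-uN'+\Xi=\int_0^1g_s'(t)\,\mathcal G(r,t)\,dt,\]
where
\[
\mathcal G(r,t)=\begin{cases}
-N(r)+\frac13(1-t^3)rN'(r)+N(r)\bar P(t)J(t),&t>r,\\[2pt]
\frac13t^3(r^{-2}-r)N'(r)-J(t)P(t)\bar N(r),&t<r .
\end{cases}
\]
For $t>r$, \eqref{J} and \eqref{two} give
\[\mathcal G\ge N(r)\big[\tfrac13(\ell+1)(1-t^3)-\chi(t)\big]\ge0.\]
For $t<r$, the first term of $\mathcal G$ is at least $(t/r)^3N(r)\chi(r)$ by \eqref{two}. So \eqref{key} gives $\mathcal G\ge-(J-N)(r)$. As $g_s'\ge0$, the bracket in \eqref{S} is at least
\[\big(\nu-g_s+g_s(0)\big)(J-N),\]
which is nonnegative by Steps 1 and 2. Finally, the first term of \eqref{S} is nonnegative, and it is positive on $(0,1)$ unless $k\equiv0$. \qed

\end{document}
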